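\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}

\title{Correlated Rounding for Multi-item Orders\\ Below the Harmonic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An order of $q$ items is to be split at random among fulfillment centers (FC's), with item $i$ sent from FC $k$ with a prescribed probability $u_{ki}$. A rounding scheme is $\alpha$-competitive if each FC $k$ is used with probability at most $\alpha\cdot\max_i u_{ki}$. Ma (2023) achieved $\alpha=1+\ln q$, which has the right leading term.

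We show that the optimal guarantee is $\ln q-\Theta(\ln\ln q)$. We first give a scheme with guarantee $\ln q-\ln\ln q+3$ that runs in $O(qK)$ time on $K$ FC's, after sorting. We then show that this is not optimal up to an additive constant: the guarantee $\ln q-\ln\ln q-(\frac12-o(1))\ln\ln\ln q$ is achievable. No scheme achieves better than $\ln q-2\ln\ln q-\ln\ln\ln q-O(1)$. The exact coefficient of $\ln\ln q$ remains open.

The proof goes through a new result for weighted Set Cover. If every set has at most $\Delta$ elements, a randomized polynomial-time algorithm finds a cover of expected cost at most $\ln\Delta-(\frac12-o(1))\ln\ln\ln\Delta$ times the LP optimum. This improves the harmonic bound of Lov\'asz and Chv\'atal by an unbounded additive amount.
\end{abstract}

\section{Introduction}

An online retailer keeps each product in several fulfillment centers (FC's), and an order for several products may have to leave from more than one of them. Every additional origin means another box, and boxes account for much of the cost of fulfillment \citep{xu2009,jasin2015}. It is not enough to minimize boxes one order at a time, since inventory must also be rationed over the orders still to come.

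\citet{jasin2015} separate these two concerns. A linear program (LP) decides how often each item of each order type should be sent from each FC, and arriving orders are dispatched at random with those frequencies. The frequencies take care of the inventory. The number of boxes depends on how the choices for different items are correlated, and this paper asks how well that can be done.

\subsection{The Correlated Rounding Problem}

An order has items $i=1,\ldots,q$, and item $i$ must be sent from FC $k$ with probability exactly $u_{ki}$. Any way of doing so uses FC $k$ with probability at least $y_k:=\max_i u_{ki}$. A scheme is \emph{$\alpha$-competitive} if it uses every FC $k$ with probability at most $\alpha y_k$. Let $\alpha^*(q)$ be the smallest guarantee achievable on all orders of size $q$.

\citet{jasin2015} obtained a guarantee of about $q/4$. \citet{ma2023} reduced this to $1+\ln q$, and showed through Set Cover that logarithmic growth is necessary. Ma's scheme is still the reference point in recent work on fulfillment \citep{chen2026}, and the earlier techniques we know of improve it by at most an additive constant. Our main result is
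\begin{equation}\label{eq:main}
\ln q-2\ln\ln q-\ln\ln\ln q-O(1)\ \le\ \alpha^*(q)\ \le\ \ln q-\ln\ln q-\left(\tfrac12-o(1)\right)\ln\ln\ln q .
\end{equation}
Thus $1+\ln q$ exceeds the optimum by an unbounded amount, whose order is $\ln\ln q$.

\subsubsection*{Implications for dynamic fulfillment.}
Suppose the horizon and the inventories are scaled up together. \citet{jasin2015} show that randomized dispatching then costs at most the LP value times a weighted average of the guarantees of the schemes used; see \citet[Section~5]{ma2023}. The argument uses only the marginals and the guarantee of a scheme, so our upper bounds carry over. In particular, if orders have at most $q$ items, the asymptotic ratio can be made at most $\alpha^*(q)$.

\subsection{Main Ideas behind the New Schemes and Analysis}

We cut each FC into \emph{boxes}, each containing a fixed set of items. Boxes open according to Poisson clocks, and an item waits until a box containing it opens. A box with $n$ items is needed until the last of them stops waiting, which takes time about $\ln n$. So only boxes with more than about $q/\ln q$ items stand in the way of a guarantee of $\ln q-\ln\ln q$, and we slow their clocks down. When a box takes away a fraction $f$ of the waiting items, the logarithm of their number drops by at least $f+f^2/2$. Large boxes have small total weight, and the quadratic term pays for the slowdown.

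To go further, we stop the clocks when a typical box still holds $\lambda$ waiting items. Finishing with the clocks would cost about $\ln\lambda$ more. Instead we solve the covering LP again, on the waiting items only. If items survived independently, a few boxes would hold far more than $\lambda$ of them, and the new LP could use these boxes to finish almost for free.

Items do not survive independently, and the instance is arbitrary. However, dependence also helps, because items that share many boxes make the term $f^2/2$ large. Either the clocks finish early by themselves, or there is a time at which most waiting pairs in a box are nearly independent. In the second case we study a regularized dual of the new LP. Conditioning one item to keep waiting barely changes the dual values of the other items in its box. If many items had large dual values, we could therefore condition on enough of them at once to violate a dual constraint.

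\subsection{Further Technical Details and Relationship with Set Cover}

Our results are arranged as follows.
\begin{itemize}
\item \textbf{Section~\ref{sec:fast}} gives an explicit $(\ln q-\ln\ln q+3)$-competitive scheme. After one sort, each order is dispatched in time $O(qK)$, where $K$ is the number of FC's.
\item \citet{ma2023} showed that correlated rounding is at least as hard as Set Cover. \textbf{Section~\ref{sec:sc}} proves a converse that preserves lower-order terms. It also proves the lower bound in~\eqref{eq:main}.
\item \textbf{Section~\ref{sec:beyond}} proves our bound for weighted Set Cover and deduces the upper bound in~\eqref{eq:main}. The Set Cover algorithm runs in polynomial time. For the resulting rounding scheme we prove existence, and make no claim about runtime.
\end{itemize}

\subsection{Further Related Work}

The box process with equal clock speeds is the rounding of \citet{kleinberg2002} in continuous time. Logarithmic guarantees for that rounding and for exponential clocks appear in \citet{chekuri2011} and \citet{buchbinder2018}. The first phase of our Algorithm~\ref{alg:fast} is the dilation scheme of \citet{ma2023}, stopped early.

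For Set Cover with sets of size at most $\Delta$, the classical bound relative to the LP is $H_\Delta=1+\frac12+\cdots+\frac1\Delta$ \citep{lovasz1975,chvatal1979}. The best approximation ratio we know of for the weighted problem is $H_\Delta-\Omega((\log\Delta)^2/\Delta)$, due to \citet{gupta2023}. In the unweighted case, additive constants have been saved; see that paper for approximation ratios and \citet{berger2026} for integrality gaps. \citet{trevisan2001} showed that a ratio of $\ln\Delta-O(\ln\ln\Delta)$ is hard to achieve.

In terms of the number $q$ of elements, the closest result is that of \citet{slavik1997}. For unweighted Set Cover, he showed that the greedy algorithm has ratio $\ln q-\ln\ln q+\Theta(1)$, and that his upper bound also applies to the integrality gap. Our use of the term $f^2/2$ is in the spirit of his analysis. With weights, the trade-off of \citet{cygan2008} gives ratio $\ln q-\ln\ln q+O(1)$, but only relative to the integer optimum. The upper bound in~\eqref{eq:main} is below both by an unbounded amount, and it holds with weights, relative to the LP, and with exact marginals.

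We also borrow several standard tools: filtering \citep{lin1992}, the dual view of randomized rounding \citep{carr2002}, the couplings used for conditioning in Poisson approximation \citep{barbour1992}, and random instances for the lower bound \citep[cf.][]{alon1990}.

\section{Specification and Analysis of a Fast Rounding Scheme}\label{sec:fast}

\begin{definition}[Instances and Schemes]
An \emph{instance} consists of numbers $u_{ki}\ge0$, for FC's $k=1,\ldots,K$ and items $i=1,\ldots,q$, with $\sum_k u_{ki}=1$ for each $i$. We discard FC's for which $y_k=\max_iu_{ki}$ is zero. A \emph{rounding scheme} outputs random FC's $Z_1,\ldots,Z_q$ with $\Pr[Z_i=k]=u_{ki}$. It is \emph{$\alpha$-competitive} if $\Pr[Z_i=k\text{ for some }i]\le\alpha y_k$ for all $k$.
\end{definition}

\begin{definition}[Boxes]\label{def:boxes}
For each FC $k$, sort the items so that $u_{ki_1}\ge\cdots\ge u_{ki_q}$, and put $u_{ki_{q+1}}=0$. For every $n$ with $u_{ki_n}>u_{ki_{n+1}}$, FC $k$ gets a \emph{box} $b$ with contents $S_b=\{i_1,\ldots,i_n\}$ and weight $w_b=u_{ki_n}-u_{ki_{n+1}}$.
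\end{definition}

The boxes of FC $k$ have total weight $y_k$, and those that contain $i$ have total weight $u_{ki}$. Hence
\begin{equation}\label{eq:partition}
\sum_{b:\,i\in S_b}w_b=1\qquad\text{for every item }i.
\end{equation}

\subsection{The Box Process}

Given \emph{speeds} $r_b>0$, let each box $b$ open repeatedly, at the arrivals of an independent Poisson process of rate $r_bw_b$. An item is \emph{waiting} until a box containing it opens. Let $R_t$ be the set of items waiting at time $t$. For a set $A$ of items, let $T_A$ be the first time at which $A\cap R_t=\emptyset$. If $A\neq\emptyset$, write $f_b(A)=|A\cap S_b|/|A|$, so that $\sum_bw_bf_b(A)=1$ by~\eqref{eq:partition}.

We measure progress by the potential $\phi(n)=\ln n+3/2$ for $n\ge1$, with $\phi(0)=0$.

\begin{lemma}\label{lem:drift}
For every set $A$ of items, with $f_b$ standing for $f_b(A\cap R_t)$,
\[
\bE\int_0^{T_A}\sum_b r_bw_b\left(f_b+\tfrac12f_b^2\right)dt\le\phi(|A|).
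\]
Moreover, box $b$ opens while it contains a waiting item with probability $r_bw_b\,\bE[T_{S_b}]$.
\end{lemma}

\begin{proof}
The set $A\cap R_t$ is a finite Markov chain, absorbed at $\emptyset$ in finite expected time. An opening of $b$ lowers $\phi(|A\cap R_t|)$ by $-\ln(1-f_b)$ if $f_b<1$, and by at least $3/2$ if $f_b=1$. In both cases the drop is at least $f_b+f_b^2/2$. The total drop is $\phi(|A|)$, so the first claim follows from Dynkin's formula.

The number of openings of $b$ in $[0,T_{S_b}]$ is 0 or 1, and it is 1 exactly on the event in the second claim. By optional stopping, its mean is $r_bw_b\,\bE[T_{S_b}]$.
\end{proof}

\subsection{A $(\ln q-\ln\ln q+3)$-competitive Rounding Scheme}

For $q\ge2$, define
\[
M=\ln q-\ln\ln q+1,\qquad z_b=\sqrt{\frac{2|S_b|}{q(M+1)}},\qquad r_b=\frac{1+1/M}{1+z_b},\qquad \sigma=\frac1{1+\sqrt{2/(M+1)}}.
\]
Since $M\ge2$, we have $\sigma\ge0.55$. The ratio of any two speeds is at least $\sigma$.

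Unequal speeds distort the marginals. In the box process, the first box containing $i$ to open belongs to FC $k$ with probability
\[
\pi_{ki}=\frac{\sum_{b\text{ of }k:\,i\in S_b}r_bw_b}{\sum_{b:\,i\in S_b}r_bw_b}\in\left[\sigma u_{ki},\,u_{ki}/\sigma\right].
\]
Algorithm~\ref{alg:fast} corrects this in a short first phase, which sends $i$ to $k$ with probability
\[
x_{ki}:=u_{ki}-\sigma\pi_{ki}\in\left[0,(1-\sigma^2)u_{ki}\right].
\]

\begin{algorithm}
\caption{$(\ln q-\ln\ln q+3)$-competitive Rounding Scheme}\label{alg:fast}
\begin{algorithmic}
\State Draw independent Exponentials: $E_k$ of rate $y_k$ for each FC, and $E'_b$ of rate $r_bw_b$ for each box
\For{$i=1,\ldots,q$}
\If{$\min_k y_kE_k/x_{ki}\le\ln(1/\sigma)/(1-\sigma)$} \Comment{A ratio with $x_{ki}=0$ is $\infty$}
\State $Z_i\gets\arg\min_k y_kE_k/x_{ki}$ \Comment{First phase}
\Else
\State $Z_i\gets$ the FC of the box $\arg\min_{b:\,i\in S_b}E'_b$ \Comment{Second phase}
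\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:marg}
Algorithm~\ref{alg:fast} satisfies $\Pr[Z_i=k]=u_{ki}$ for all $i$ and $k$.
\end{lemma}

\begin{proof}
The variables $y_kE_k/x_{ki}$ are independent Exponentials with rates $x_{ki}$, which sum to $1-\sigma$. Their minimum exceeds the deadline with probability $\sigma$, and it is independent of the minimizing index. So the first phase sends $i$ to $k$ with probability $x_{ki}$. The second phase does so with probability $\sigma\pi_{ki}$.
\end{proof}

Next we check that the slower clocks do not lengthen our bound on the wait of any set of items.

\begin{lemma}\label{lem:speed}
With the speeds above, $\bE[T_A]\le\phi(|A|)$ for every set $A$.
\end{lemma}

\begin{proof}
For any real $f$, the identity $r_b(1+z_b)=1+1/M$ gives
\[
r_b\left(f+\tfrac12f^2\right)=\left(1+\tfrac1M\right)f+r_b\left(\tfrac12f^2-z_bf\right)\ge\left(1+\tfrac1M\right)f-\tfrac12r_bz_b^2\ge\left(1+\tfrac1M\right)f-\frac{|S_b|}{qM}.
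\]
We have $\sum_bw_bf_b=1$ and $\sum_bw_b|S_b|=q$. Hence the integrand in Lemma~\ref{lem:drift} is at least 1.
\end{proof}

\begin{theorem}\label{thm:fast}
For every $q\ge2$, Algorithm~\ref{alg:fast} is a $(\ln q-\ln\ln q+3)$-competitive rounding scheme. Its runtime is $O(qK)$, after sorting in time $O(qK\log q)$.
\end{theorem}

\begin{proof}
The marginals are correct by Lemma~\ref{lem:marg}. The boxes of an FC are nested, so all the required sums and minima are suffix sums and suffix minima. This gives the runtime.

Since $x_{ki}\le(1-\sigma^2)y_k$, the first phase uses FC $k$ only if $E_k\le(1+\sigma)\ln(1/\sigma)$. This threshold decreases in $\sigma$ and is below 1 at $\sigma=0.55$. So the first phase uses $k$ with probability at most $y_k$.

By Lemmas~\ref{lem:drift} and~\ref{lem:speed}, the second phase uses box $b$ with probability at most $r_bw_b\,\phi(|S_b|)$. Substitute $|S_b|=q(M+1)z_b^2/2$ and apply $\ln(Mz_b/2)\le Mz_b/2-1$. This yields
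\[
\phi(|S_b|)\le Mz_b+\ln q+\ln\frac{2(M+1)}{M^2}-\frac12=M(1+z_b)+\ln\frac{2(M+1)\ln q}{M^2}-\frac32 .
\]
We have $(M+1)/M\le3/2$. Also $M\ge(1-e^{-2})\ln q$, because $\ln x-1\le e^{-2}x$ for all $x>0$. The argument of the last logarithm is therefore at most $3/(1-e^{-2})<e^{3/2}$, and so $r_b\,\phi(|S_b|)\le M+1$. Summing over the boxes of $k$ and adding the first phase gives $(M+2)y_k$.
\end{proof}

\begin{remark}
For small $q$, it is better to set all speeds to 1 and skip the first phase. The marginals are then exact. Since $H_n-H_{n-j}\ge j/n$, the proof of Lemma~\ref{lem:drift} with potential $H_n$ gives the guarantee $H_q$. This is below $1+\ln q$ for every $q\ge2$. It is a standard analysis of Kleinberg--Tardos rounding, and we do not claim it as new.
\end{remark}

\section{Connections with Set Cover}\label{sec:sc}

In weighted Set Cover, FC $k$ has a cost $c_k\ge0$ and covers a set $U_k$ of items. We seek a cheapest collection of FC's that covers all items. The LP relaxation minimizes $\sum_kc_ky_k$ subject to $y\ge0$ and $\sum_{k:i\in U_k}y_k\ge1$ for all $i$. We write $\OPT$ and $\LP$ for the two optimal values.

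\subsection{From Covers to Rounding Schemes}

A cheap cover need not respect any marginals. The next lemma shows that the marginals can be restored almost for free. A short phase of independent openings costs about $\ln L$, but it also divides the number of items by $L$.

\begin{lemma}\label{lem:reduction}
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing and concave. Suppose that every weighted Set Cover instance with $n$ items has $\OPT\le\Phi(n)\,\LP$. Then, for every $L>1$,
\[
\alpha^*(q)\le\frac{L}{L-1}\bigl(\ln L+\Phi(q/L)\bigr).
\]
\end{lemma}

\begin{proof}
Call the right side $\alpha$ and fix an instance. Consider the pairs $(u',p)$ for which some random assignment has marginals $u'$ and uses each FC $k$ with probability at most $p_k$. They form a polyhedron that is upward closed in $p$, and we must show that it contains $(u,\alpha y)$. By the separating hyperplane theorem, it suffices to find, for any $c_k\ge0$ and any real $a_{ki}$, a random assignment with
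\begin{equation}\label{eq:sep}
\bE\Bigl[\sum_{k\text{ used}}c_k+\sum_ia_{Z_i,i}\Bigr]\le\alpha\sum_kc_ky_k+\sum_{k,i}a_{ki}u_{ki}.
\end{equation}

Let each item $i$ list the FC's in nondecreasing order of $a_{ki}$. Let $N_i$ be the shortest initial segment of this list with $\sum_{k\in N_i}u_{ki}\ge1-1/L$. Put $\beta=L\ln L/(L-1)$, and open each FC $k$ independently with probability $1-e^{-\beta y_k}$. Let $R$ be the set of items $i$ with no open FC in $N_i$. Then $\bE|R|\le qe^{-\beta(1-1/L)}=q/L$.

Now let FC $k$ cover the items $i\in R$ with $k\in N_i$. The vector $\frac{L}{L-1}y$ is a fractional cover of this instance. Open an optimal cover as well. By Jensen's inequality, the expected cost of all open FC's is at most $\alpha\sum_kc_ky_k$.

Assign each item to the first open FC on its list. Let $N$ be an initial segment of the list of $i$, and let $p=\sum_{k\in N}u_{ki}$. If $p\ge1-1/L$, then $Z_i\in N$ surely. Otherwise $\Pr[Z_i\notin N]\le e^{-\beta p}\le1-p$. The last step holds by convexity, since it is an equality at $p=0$ and at $p=1-1/L$. So the position of $Z_i$ on the list is stochastically no later than that of a draw from $(u_{ki})_k$. Hence $\bE[a_{Z_i,i}]\le\sum_ka_{ki}u_{ki}$, and~\eqref{eq:sep} follows.
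\end{proof}

\subsection{A Negative Result for Rounding Schemes}

The lower bound comes from a random Set Cover instance, with the parameters tuned to the second-order term.

\begin{proposition}\label{prop:lower}
$\alpha^*(q)\ge\ln q-2\ln\ln q-\ln\ln\ln q-O(1)$.
\end{proposition}

\begin{proof}
Let $q$ be large, and set
\[
L=\lceil\ln q\rceil,\quad K=L^3,\quad d=L^2,\quad \alpha_0=\lfloor\ln q-2\ln L-\ln\ln L-5\rfloor,\quad t=\alpha_0L.
\]
Each item independently picks a uniformly random set of $d$ FC's and has $u_{ki}=1/d$ on this set. It misses a fixed set of $t$ FC's with probability at least
\[
\Bigl(1-\frac t{K-d}\Bigr)^d\ge\exp\Bigl(-\frac{dt}{K-d-t}\Bigr)\ge\exp\Bigl(-\frac{\alpha_0L}{L-2}\Bigr)\ge e^{-\alpha_0-3}.
\]
So the expected number of $t$-sets that meet the sets of all items is at most
\[
K^t\exp(-qe^{-\alpha_0-3})\le\exp\bigl((3-e^2)L^2\ln L\bigr)<1 .
\]
Fix an outcome with no such $t$-set. Every rounding scheme then always uses more than $t$ FC's, while $\sum_ky_k\le K/d=L$. Its guarantee is therefore at least $t/L=\alpha_0$.
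\end{proof}

\section{Improved Guarantee by Re-solving the LP}\label{sec:beyond}

We first put Set Cover in the language of boxes.

\begin{definition}[Normalized Instances]
A \emph{normalized instance} consists of boxes with contents $S_b$, weights $w_b>0$ and costs $c_b>0$, satisfying~\eqref{eq:partition} and $\sum_bc_bw_b=1$. Empty boxes are allowed. For a set $R$ of items, $\LP(R)$ is the cost of a cheapest fractional cover of $R$ by boxes.
\end{definition}

Every Set Cover instance reduces to this form. Take the sets of cost zero for free, and scale the costs so that an optimal LP solution $y$ for the remaining items has cost 1. Choose $u_{ki}\in[0,y_k]$, vanishing when $i\notin U_k$, with $\sum_ku_{ki}=1$. Form boxes as in Definition~\ref{def:boxes}. Each box is a subset of some $U_k$ and inherits its cost. Then $\sum_bc_bw_b\le1$, and an empty box supplies any missing cost. Deleting items from a normalized instance leaves it normalized.

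Throughout this section the box process has all speeds equal to 1, so $\Pr[i\in R_t]=e^{-t}$. Define the \emph{overlap} of two items, and its average over a set $A$, by
\[
\gamma_{ij}=\sum_{b:\,i,j\in S_b}w_b,\qquad \rho(A)=\frac1{|A|^2}\sum_{i,j\in A}\gamma_{ij}=\sum_bw_bf_b(A)^2,
\]
with $\rho(\emptyset)=0$. Pairs are ordered and include $i=j$, for which $\gamma_{ii}=1$. Lemma~\ref{lem:drift} now reads
\begin{equation}\label{eq:gain}
\bE[T_A]\le\phi(|A|)-\frac12\int_0^\infty\bE[\rho(A\cap R_t)]\,dt .
\end{equation}

\subsection{Overlap among Waiting Items}

Given $D>1$, call $i$ and $j$ \emph{close} if $\gamma_{ij}>1/D$. Let $\eta(A)$ be the fraction of pairs in $A\times A$ that are close, with $\eta(\emptyset)=0$. Close pairs tend to survive together, so their share can grow over time. We show that it cannot end up large without contributing to the saving in~\eqref{eq:gain}.

\begin{lemma}\label{lem:close}
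For every set $A$ and every $t\ge D$,
\[
\bE[\eta(A\cap R_t)]\le44\int_{t-D}^t\bE[\rho(A\cap R_{t'})]\,dt'.
\]
\end{lemma}

\begin{proof}
By conditioning on $R_{t-D}$ and restarting the clocks, we may assume that $t=D$ and $A\ne\emptyset$. Call the integral $Q$. For $0\le s\le D$, write $A_s=A\cap R_s$ and
\[
Y_s=\frac{e^s|A_s|}{|A|},\qquad N_s=\frac1{|A|^2}\sum_{i,j\in A_s}e^{(2-\gamma_{ij})s}.
\]
Boxes containing $i$ or $j$ open at total rate $2-\gamma_{ij}$. Hence $Y_s$, $N_s$ and $Y_s^2-\int_0^sY_{s'}^2\,\rho(A_{s'})\,ds'$ are bounded martingales starting at 1.

Let $\tau$ be the first time at which $Y_s\notin(1/2,2)$, or $D$ if there is none. Optional stopping gives
\[
\bE[(Y_\tau-1)^2]=\bE[Y_\tau^2-N_\tau]=\bE[Y_\tau^2]-1\le4Q .
\]
In particular, $\Pr[|Y_\tau-1|\ge1/2]\le16Q$. On the complementary event we have $\tau=D$ and
\[
Y_D^2-N_D=\frac{e^{2D}}{|A|^2}\sum_{i,j\in A_D}(1-e^{-\gamma_{ij}D})\ge(1-e^{-1})\,Y_D^2\,\eta(A_D)\ge\frac{\eta(A_D)}7 .
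\]
Since $Y_\tau^2-N_\tau\ge0$ always, $\bE[\eta(A_D)]\le16Q+28Q$.
\end{proof}

\subsection{The Dual of the Residual LP}

Let $\mu_i$ be the least cost of a box containing $i$. Call a vector $v\ge0$ \emph{feasible for $R$} if it vanishes outside $R$ and $\sum_{i\in S_b}v_i\le c_b$ for all $b$. By LP duality, $\LP(R)$ is the maximum of $\sum_iv_i$ over such vectors. To obtain a dual solution that depends stably on $R$, let $v(R)$ be the unique feasible maximizer of
\[
V(v)=\sum_i\Bigl(v_i-\frac{v_i^2}{2\mu_i}\Bigr).
\]

\begin{lemma}\label{lem:stable}
We have $\LP(R)\le2\sum_iv_i(R)$. If $R'$ is obtained from $R$ by deleting the items of a collection $\cF$ of boxes, then
\[
\sum_j\frac{(v_j(R')-v_j(R))^2}{\mu_j}\le2\sum_{b\in\cF}c_b .
\]
\end{lemma}

\begin{proof}
Feasible vectors have $v_i\le\mu_i$, so $\frac12\sum_iv_i\le V(v)\le\sum_iv_i$. This gives the first claim.

Write $v=v(R)$ and $v'=v(R')$. Since $v'$ is feasible for $R$, optimality of $v$ gives $\nabla V(v)\cdot(v'-v)\le0$. Hence $V(v)-V(v')\ge\sum_j(v'_j-v_j)^2/(2\mu_j)$. On the other hand, the restriction of $v$ to $R'$ is feasible for $R'$. Therefore $V(v)-V(v')\le\sum_{j\in R\setminus R'}v_j\le\sum_{b\in\cF}c_b$.
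\end{proof}

The next lemma is the core of the argument. It says that a box with few close pairs rarely holds many items of large dual value. The numbers $\Xi_b$ measure how often conditioning on one item disturbs another.

\begin{lemma}\label{lem:plant}
Let $m\ge4$ be an integer, and let $h\ge1$, $D\ge mh$ and $0<\epsilon<1$. Condition on $R_t$, and put
\[
A_b=S_b\cap R_t,\qquad\lambda_b=e^{-h}|A_b|,\qquad X_b=\bigl|\{i\in S_b:v_i(R_{t+h})\ge2c_b/m\}\bigr| .
\]
There are numbers $\Xi_b\ge0$, determined by $R_t$, such that
\begin{equation}\label{eq:xi}
\sum_bc_bw_b\,\Xi_b\le\frac{2m^4h}D\sum_bc_bw_b\lambda_b ,
\end{equation}
and such that every box with $\lambda_b\ge\epsilon m$ and $\eta(A_b)\le\epsilon^2m/(8\lambda_b^2)$ satisfies
\begin{equation}\label{eq:plant}
\frac{\bE[X_b]}m\le\epsilon+\frac{\lambda_b}m\Bigl(\frac{8\lambda_b}{\epsilon^2m}\Bigr)^m\Xi_b .
\end{equation}
\end{lemma}

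\begin{proof}
Let $\cO$ be the set of boxes that open during $(t,t+h]$. It contains each box independently with probability $1-e^{-hw_b}$. For a set $\cB$ of boxes, let $R[\cB]$ consist of the items of $R_t$ that lie in no box of $\cB$, and write $v[\cB]=v(R[\cB])$. Thus $R_{t+h}=R[\cO]$.

\emph{Step 1: the numbers $\Xi_b$.}
For each item $i$, let $\cF_i$ be an independent copy of $\{b\in\cO:i\in S_b\}$. Define
\[
\delta_{ij}=v_j[\cO\cup\cF_i]-v_j[\cO],\qquad
\Xi_b=\sum_{\substack{i,j\in A_b\\ \text{not close}}}\Pr\bigl[i\in R[\cO],\ \delta_{ij}\ge c_b/m^2\bigr].
\]
If $j\in S_b$ and $\delta_{ij}\ge c_b/m^2$, then $c_b\le m^4\delta_{ij}^2/c_b\le m^4\delta_{ij}^2/\mu_j$. The boxes containing a given pair that is not close have total weight at most $1/D$. By Lemma~\ref{lem:stable} and the independence of $\cF_i$ and $\cO$,
\[
\sum_bc_bw_b\,\Xi_b\le\frac{m^4}D\sum_{i\in R_t}\bE\Bigl[\mathbf 1_{i\in R[\cO]}\sum_j\frac{\delta_{ij}^2}{\mu_j}\Bigr]\le\frac{2m^4}D\sum_{i\in R_t}e^{-h}\sum_{b:\,i\in S_b}hw_bc_b .
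\]
This is~\eqref{eq:xi}.

\emph{Step 2: large and critical sets.}
Fix a box $b$ as in the statement. For $I\subseteq A_b$, obtain $\cO^I$ from $\cO$ by removing every box that meets $I$. Then $\cO^I$ has the law of $\cO$ conditioned on $I\subseteq R[\cO]$.

For $1\le n\le m$, put $\theta_n=(2m+1-n)/m^2$. Call an $n$-set $I\subseteq A_b$ \emph{large} if $v_i[\cO^I]\ge\theta_nc_b$ for all $i\in I$. No $m$-set is large, because $m\theta_m>1$ would violate the dual constraint of $b$. For $2\le n\le m$, call an $n$-set \emph{critical} if it is not large but all its subsets of size $n-1$ are.

Let $G$ be the set of $i\in A_b$ for which $\{i\}$ is large. Every $m$-subset of $G$ contains a critical set, namely any minimal nonempty subset that is not large. Put $g=\epsilon m/\lambda_b\le1$. Since $\theta_1=2/m$,
\begin{equation}\label{eq:EX}
\bE[X_b]=e^{-h}\,\bE|G|\le\epsilon m+\lambda_b\Pr\bigl[|G|\ge g|A_b|\bigr].
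\end{equation}

\emph{Step 3: if $G$ is big, there are many critical sets.}
Call a tuple \emph{spread} if no two of its entries are close. Its entries are then distinct. By hypothesis $\eta(A_b)\le g^2/(8m)$, so at most $g|A_b|/2$ items are close to more than $g|A_b|/(4m)$ items of $A_b$.

Suppose $|G|\ge g|A_b|$, and discard those items from $G$. We can then build a spread $m$-tuple in $G$ one entry at a time, with at least $g|A_b|/2-g|A_b|/4$ choices for each entry. So at least a fraction $(g/4)^m$ of the tuples in $A_b^m$ are spread and contain a critical set.

Let $p_n$ be the probability that a uniform tuple from $A_b^n$, drawn independently of $\cO$, is spread and that its entries form a critical set. A union bound over subtuples gives
\begin{equation}\label{eq:count}
\Pr\bigl[|G|\ge g|A_b|\bigr]\,(g/4)^m\le\sum_{n=2}^m\binom mn p_n .
\end{equation}

\emph{Step 4: critical sets are rare.}
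In a critical $n$-set $I$, some item $j$ has $v_j[\cO^I]<\theta_nc_b$. By symmetry, at the cost of a factor $n$ in $p_n$, we may take $j$ to be the second entry of the tuple. Let $i$ be the first entry. Since $I\setminus\{i\}$ is large,
\begin{equation}\label{eq:event}
v_j[\cO^{I\setminus\{i\}}]-v_j[\cO^I]\ge c_b/m^2,\qquad v_\ell[\cO^{I\setminus\{i\}}]\ge c_b/m\quad\text{for all }\ell\in I\setminus\{i,j\}.
\end{equation}

Fix a spread tuple. The pair $(\cO^I,\cO^{I\setminus\{i\}})$ has the law of $(\cO,\cO\cup\cF_i)$, conditioned on the event that $I\subseteq R[\cO]$ and no box of $\cF_i$ meets $I\setminus\{i\}$. This event has probability at least $e^{-hn}e^{-h(n-1)/D}\ge e^{-hn-1}$. Hence~\eqref{eq:event} has probability at most
\[
e^{hn+1}\Pr\bigl[i\in R[\cO],\ \ \delta_{ij}\ge c_b/m^2,\ \ v_\ell[\cO\cup\cF_i]\ge c_b/m\ \text{ for all }\ell\in I\setminus\{i,j\}\bigr].
\]
Now sum over spread tuples. For fixed $i$, $j$, $\cO$ and $\cF_i$, dual feasibility allows at most $m$ items $\ell\in S_b$ with $v_\ell[\cO\cup\cF_i]\ge c_b/m$. The remaining entries can therefore be chosen in at most $m^{n-2}$ ways, and
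\[
p_n\le n\,e^{hn+1}|A_b|^{-n}m^{n-2}\,\Xi_b=\frac{en}{m^2}\Bigl(\frac m{\lambda_b}\Bigr)^n\Xi_b\le\epsilon^{-m}\,\Xi_b .
\]
By~\eqref{eq:count}, $\Pr[|G|\ge g|A_b|]\le(8/(g\epsilon))^m\,\Xi_b$. Substituting into~\eqref{eq:EX} proves~\eqref{eq:plant}.
\end{proof}

\subsection{Set Cover below the Harmonic Bound}

We can now compare two procedures. The first runs the clocks to the end. The second stops them early and re-solves the LP. The analysis needs a bound only on the average size of a box.

\begin{theorem}\label{thm:sc}
Fix $a\in(0,1/2)$, and let $\kappa$ be sufficiently large in terms of $a$. Given a normalized instance with $\sum_bc_bw_b|S_b|\le\kappa$, a randomized polynomial-time algorithm finds a cover of expected cost at most
\[
\ln\kappa-a\ln\ln\ln\kappa+2 .
\]
\end{theorem}

\begin{proof}
Asymptotic notation refers to $\kappa\to\infty$, with constants depending only on $a$. Set
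\[
\Lambda=\ln\ln\kappa,\qquad\lambda=\Lambda^a,\qquad\epsilon=\Lambda^{-(1-2a)/6},\qquad s=\ln(\kappa/\lambda).
\]
Note that $\lambda/\epsilon^3=\sqrt\Lambda$ and $\lambda^2/\Lambda=\epsilon^6$. We run both of the following procedures and keep the cheaper cover.
\begin{itemize}
\item[(A)] Buy every box that opens while it contains a waiting item.
\item[(B)] Buy every box that opens by time $s$. Compute an optimal fractional cover $x$ of $R_s$, and buy each box $b$ independently with probability $1-\lambda^{-x_b}$. For each item still uncovered, buy the cheapest box containing it.
\end{itemize}

Let $\bar\rho(t)=\sum_bc_bw_b\,\bE[\rho(S_b\cap R_t)]$. Jensen's inequality gives $\sum_bc_bw_b\,\phi(|S_b|)\le\ln(\kappa+1)+3/2$. By Lemma~\ref{lem:drift} and~\eqref{eq:gain}, procedure (A) has expected cost at most
\[
\ln\kappa+2-\frac12\int_0^\infty\bar\rho(t)\,dt.
\]
This suffices if the integral is at least $\ln\Lambda$. From now on, assume that it is smaller.

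In procedure (B), the first stage has expected cost at most $s$. The second has expected cost at most $\bE[\LP(R_s)]\ln\lambda$, and it misses each item of $R_s$ with probability at most $1/\lambda$. Since $\mu_i\le\sum_{b:i\in S_b}c_bw_b$, the last stage has expected cost at most $\kappa e^{-s}/\lambda=1$. The total is at most
\[
\ln\kappa-a\ln\Lambda+1+\bE[\LP(R_s)]\ln\lambda .
\]
It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\bE[\LP(R_s)]=O(\epsilon\ln\Lambda).
\end{equation}

Let $X_b^m$ be the number of $i\in S_b$ with $v_i(R_s)\ge2c_b/m$. Dual feasibility gives $X_b^m\le m/2$. We claim that, uniformly over integers $4\le m\le2\sqrt\Lambda$,
\begin{equation}\label{eq:level}
\sum_bc_bw_b\,\bE[X_b^m]/m=O(\epsilon).
\end{equation}

\emph{Choice of a window.}
Fix $m$, and put $h_j=\Lambda^{3mj}$ and $J=\lfloor\ln s/(3m\ln\Lambda)\rfloor$. Since $\ln s\sim\Lambda$, we have $J=\Omega(\Lambda/(m\ln\Lambda))$. The intervals $[s-h_{j+1},s-h_j]$, for $0\le j<J$, lie in $[0,s]$ and have disjoint interiors. On one of them the integral of $\bar\rho$ is at most $(\ln\Lambda)/J$. For that $j$, set
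\[
h=h_j,\qquad t=s-h,\qquad D=h_{j+1}-h_j=(\Lambda^{3m}-1)h .
\]
These parameters satisfy the hypotheses of Lemma~\ref{lem:plant}, whose notation we now use. We have
\[
\sum_bc_bw_b\,\bE[\lambda_b]\le\lambda,\qquad\sum_bc_bw_b\,\bE[\eta(A_b)]=O\bigl(m(\ln\Lambda)^2/\Lambda\bigr),
\]
where the second bound is Lemma~\ref{lem:close}.

\emph{Proof of~\eqref{eq:level}.}
Given $R_t$, split the boxes into three classes.
\begin{itemize}
\item Boxes with $\lambda_b>\lambda/\epsilon$ or $\eta(A_b)>\epsilon^4m/(8\lambda^2)$. By Markov's inequality, the expected sum of $c_bw_b$ over these boxes is at most $\epsilon+O(\epsilon^2(\ln\Lambda)^2)=O(\epsilon)$. For them we use $X_b^m/m\le1/2$.
\item Other boxes with $\lambda_b<\epsilon m$. For them $\bE[X_b^m\mid R_t]/m\le\lambda_b/m\le\epsilon$.
\item All remaining boxes. They satisfy the conditions for~\eqref{eq:plant}. They also have $\lambda_b/m\le\Lambda$ and $8\lambda_b/(\epsilon^2m)\le2\sqrt\Lambda\le\Lambda$. By~\eqref{eq:plant} and~\eqref{eq:xi}, their expected contribution is at most
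\[
\epsilon+\Lambda^{m+1}\cdot\frac{2m^4\lambda}{\Lambda^{3m}-1}=\epsilon+O(\Lambda^{-4}).
\]
\end{itemize}
This proves~\eqref{eq:level}.

\emph{Proof of~\eqref{eq:goal}.}
Let $m^*$ be the least power of two that is at least $\lambda/\epsilon$, so that $4\le m^*\le2\sqrt\Lambda$. For $i\in S_b$, the ratio $v_i(R_s)/c_b$ is either below $2/m^*$ or in $[2/m,4/m]$ for some $m\in\{4,8,\ldots,m^*\}$. By Lemma~\ref{lem:stable} and~\eqref{eq:partition},
\[
\LP(R_s)\le2\sum_bw_b\sum_{i\in S_b}v_i(R_s)\le2\sum_bc_bw_b\Bigl(\frac{2|S_b\cap R_s|}{m^*}+\sum_{m=4,8,\ldots,m^*}\frac{4X_b^m}m\Bigr).
\]
The first term contributes at most $4\lambda/m^*\le4\epsilon$ in expectation. There are $O(\ln\Lambda)$ values of $m$, and each contributes $O(\epsilon)$ by~\eqref{eq:level}. This gives~\eqref{eq:goal}.
\end{proof}

\begin{corollary}[of Theorem~\ref{thm:sc}]
Fix $a\in(0,1/2)$ and let $\Delta$ be sufficiently large. For weighted Set Cover with sets of size at most $\Delta$, a randomized polynomial-time algorithm finds a cover of expected cost at most $(\ln\Delta-a\ln\ln\ln\Delta+2)\,\LP$.
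\end{corollary}

\subsection{The Guarantee in Terms of Order Size}

It remains to pass from box sizes to the number of items. If the average box holds $O(q/\ln q)$ items, Theorem~\ref{thm:sc} applies directly. Otherwise some box is efficient enough to be bought outright.

\begin{lemma}\label{lem:greedy}
Fix $a\in(0,1/2)$. There is a constant $C$ such that every weighted Set Cover instance with $q\ge1$ items has $\OPT\le\psi(\ln q)\,\LP$, where
\[
\psi(x)=x-\ln(x+10)-a\ln\ln(x+10)+C .
\]
\end{lemma}

\begin{proof}
We show by induction on $q$ that every normalized instance has a cover of cost at most $\psi(\ln q)$. Note that $\psi'(x)\ge1-\frac5{4(x+10)}>0$ for $x\ge0$. Procedure (A) has expected cost at most $\phi(q)$. So for large $C$, the claim holds for all $q$ below any given threshold, and $\psi(0)\ge3/2$.

Let $q$ be large. Put $x=\ln q$, $\xi=3/(x+10)$ and $f_b=|S_b|/q$.

Suppose first that some box has $(1+\xi)c_b\le f_b+f_b^2/2$. Then $f_b>0$ and $(1+\xi)c_b\le3/2$. Buy this box. If it covers all items, we are done. Otherwise the logarithm of the number of remaining items is at most $x-(1+\xi)c_b$. On the interval $[x-(1+\xi)c_b,\,x]$ we have
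\[
\psi'\ge1-\frac5{4(x+8.5)}\ge1-\frac\xi2 .
\]
By induction, the total cost is at most $c_b+\psi(x)-(1-\xi/2)(1+\xi)c_b\le\psi(x)$.

Now suppose that no box has this property. Then $e_b:=(1+\xi)c_b-f_b\ge f_b^2/2$ for all $b$, and $\sum_bw_be_b=\xi$. Since $c_bf_b\le(f_b+e_b)f_b\le3e_b$, we obtain
\[
\sum_bc_bw_b|S_b|\le3\xi q=\frac{9q}{x+10}.
\]
Theorem~\ref{thm:sc} gives a cover of cost at most $x-\ln(x+10)-a\ln\ln(x+10)+O(1)$. This is at most $\psi(x)$ if $C$ is large enough.
\end{proof}

\begin{theorem}\label{thm:main}
As $q\to\infty$,
\[
\alpha^*(q)\le\ln q-\ln\ln q-\left(\tfrac12-o(1)\right)\ln\ln\ln q .
\]
\end{theorem}

\begin{proof}
Fix $a\in(0,1/2)$ and let $\Phi(n)=\psi(\ln(1+n))$. For $x\ge0$ we have $\psi''(x)\le2/(x+10)^2\le\psi'(x)$, so $\Phi$ is increasing and concave. By Lemma~\ref{lem:greedy}, it satisfies the hypothesis of Lemma~\ref{lem:reduction}. Taking $L=\ln q$ there gives
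\[
\alpha^*(q)\le\frac L{L-1}\bigl(\ln L+\Phi(q/L)\bigr)=\ln q-\ln\ln q-a\ln\ln\ln q+O(1).
\]
This holds for every $a<1/2$, which proves the theorem.
\end{proof}

\section{Conclusion}

The optimal guarantee for correlated rounding is $\ln q-\Theta(\ln\ln q)$. Giving large boxes slower clocks achieves $\ln q-\ln\ln q+3$ at essentially the runtime of earlier schemes. Re-solving the LP saves a further unbounded amount, and it also takes weighted Set Cover below the harmonic bound. These gains are asymptotic, and we do not expect them to matter for orders of everyday size.

We have not determined $\alpha^*(q)$ up to an additive constant. Theorem~\ref{thm:main} rules out the natural candidate $\ln q-\ln\ln q+\Theta(1)$, but Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} place the coefficient of $\ln\ln q$ only between 1 and 2. By Lemma~\ref{lem:reduction}, closing this gap is essentially a question about the integrality gap of Set Cover.

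\end{document}
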